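\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{lm}[theorem]{Lemma}
\DeclareMathOperator{\rk}{rk}

\title[Petri map near a curve with two components]
{Petri map for vector bundles near a curve with two components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H51; Secondary 14H60}

\begin{document}

\begin{abstract}
Let $C$ be a generic curve of genus $g\ge 2$. Castorena, L\'opez Mart\'in and Teixidor i Bigas proved that, for a wide range of ranks, degrees and numbers of sections, the moduli space of coherent systems on $C$ has a component of the expected dimension on which the Petri map is generically injective. We give a short proof of this theorem, nonemptiness included, by specializing $C$ to an elliptic curve and a projective line that meet at $g$ points. The same method gives their sharper result in rank two. We use neither limit linear series nor the Gieseker-Petri Theorem.
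\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a nonsingular projective curve of genus $g\ge2$, with canonical bundle $\omega$. The ground field $\Bbbk$ is algebraically closed, of any characteristic. The Petri map of a vector bundle $E$ on $C$ is the multiplication
$$P_E: H^0(E)\otimes H^0(\omega\otimes E^*)\longrightarrow H^0(\omega\otimes E\otimes E^*).$$
It determines which deformations of $E$ preserve its sections. Given a rank $r$, a degree $d$ and a number of sections $k$, put
$$\ell=k-d+r(g-1),\qquad \rho=r^2(g-1)+1-k\ell .$$
The locus $\mathcal B^k_{r,d}$ of stable bundles with $h^0\ge k$ is nonsingular of the expected dimension $\rho$ at every $E$ for which $h^0(E)=k$ and $P_E$ is injective.

A coherent system of type $(r,d,k)$ is a pair $(E,V)$, where $E$ has rank $r$ and degree $d$ and $V\subset H^0(E)$ has dimension $k$. It is $\alpha$-stable if $(\deg E+\alpha\dim V)/\rk E$ decreases strictly on passing to any proper subsystem. Call $V$ \emph{balanced} if
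$$\dim\bigl(V\cap H^0(F)\bigr)\le \frac kr\,\rk F\quad\text{for every subsheaf } F\subset E.$$
If $E$ is stable and $V$ is balanced, then $(E,V)$ is $\alpha$-stable for all $\alpha>0$. If moreover $P_E$ is injective, the moduli space of $\alpha$-stable systems is nonsingular of dimension $\rho$ at $(E,V)$ (see \cite[\S3]{BGMN03}).

On a generic curve, $P_E$ is injective for all line bundles \cite{Gie82}. This fails in higher rank, and one looks instead for a single well-behaved component. Teixidor i Bigas constructed components of dimension $\rho$ in \cite{Tei91,Tei05,Tei08}, by exhibiting limit linear series on a chain of elliptic curves, case by case, and counting their parameters. Castorena, L\'opez Mart\'in and Teixidor i Bigas \cite{CLT18} then proved that $P_E$ is generically injective on these components, by following the order of vanishing of an element of the kernel along the chain.

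A second approach is due to Mercat \cite{Mer99}, who obtained nonemptiness of Brill-Noether loci from the rank one theory by elementary transformations. Hitching, Hoff and Newstead \cite{HHN21} used it to find generically smooth components of twisted Brill-Noether loci. They work in characteristic zero, under other numerical hypotheses, and rely on a twisted Gieseker-Petri theorem proved with limit linear series. For an approach in rank two through ruled surfaces, see \cite{CF12}.

Our purpose is to prove the two theorems of \cite{CLT18} directly, obtaining existence, stability and injectivity from one construction. The main one is the following.

\begin{theorem}\label{main}
Let $C$ be a generic curve of genus $g\ge2$. Take positive integers $d=rd_1+d_2$ and $k=rk_1+k_2$, where $0\le d_2,k_2<r$ and $k>r$. Suppose that one of the following holds:
\begin{center}
\begin{tabular}{rll}
\textnormal{(*)} & $0\ne d_2\ge k_2$ & and\quad $g-(k_1+1)(g-d_1+k_1-1)\ge1$;\\
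\textnormal{(**)} & $d_2=k_2=0$ & and\quad $g-k_1(g-d_1+k_1-1)>1$;\\
\textnormal{(***)} & $d_2<k_2$ & and\quad $g-(k_1+1)(g-d_1+k_1)\ge1$.
\end{tabular}
\end{center}
Then, for every $\alpha>0$, the moduli space of $\alpha$-stable coherent systems of type $(r,d,k)$ on $C$ is nonempty and has a generically smooth component of dimension $\rho$. At the generic point $(E,V)$ of this component, $E$ is stable and $P_E$ is injective.
\end{theorem}

In rank two the range is larger.

\begin{theorem}\label{two}
Let $C$ be a generic curve of genus $g\ge2$, and let $r=2$ and $k,\ell\ge2$. Suppose that $\rho\ge1$ if $d$ is odd and that $\rho\ge5$ if $d$ is even. Then $\mathcal B^k_{2,d}$ is nonempty and has a generically smooth component of dimension $\rho$, at whose generic point $P_E$ is injective.
\end{theorem}

Both will follow from the next criterion. Let $G$ and $H$ be semistable bundles of rank $r$ on nonsingular projective curves $Y$ and $Z$, with $H^1(G)=H^1(H)=0$. Choose $n\ge1$ distinct points $p_i\in Y$, as many distinct points $q_i\in Z$, and perfect pairings $\phi_i:G_{p_i}\times H_{q_i}\to\Bbbk$ between the fibers. Let $K_G\subset H^0(G)$ and $K_H\subset H^0(H)$ be the left and right kernels of the bilinear form
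$$\beta(s,u)=\sum_{i=1}^n\phi_i\bigl(s(p_i),u(q_i)\bigr).$$

\begin{pr}\label{crit}
Suppose that $g=g(Y)+g(Z)+n-1\ge2$ and that
\begin{enumerate}
\item[(a)] the evaluation map $K_G\otimes K_H\to\bigoplus_iG_{p_i}\otimes H_{q_i}$ is injective;
\item[(b)] there are no nonzero subbundles $F\subset G$ and $F'\subset H$, with slopes $\mu(F)=\mu(G)$, $\mu(F')=\mu(H)$ and ranks adding up to $r$, such that $\phi_i(F_{p_i},F'_{q_i})=0$ for all $i$.
\end{enumerate}
Then a generic curve of genus $g$ carries a stable bundle $E$ of rank $r$ with $h^0(E)=\dim K_G$, $h^1(E)=\dim K_H$ and $P_E$ injective. If $K_G\subset H^0(G)$ contains a balanced subspace of dimension $k$, so does $H^0(E)$.
\end{pr}

Section \ref{nodal} proves the criterion by a standard smoothing argument. In Section \ref{proof} we apply it with $Y$ elliptic and $Z=\mathbb P^1$, which completes the proof of Theorem \ref{main}. The idea is to regard the nodes as points $(p_i,q_i)$ of the surface $Y\times Z$. Condition (a) can then be checked by moving these points onto a grid, and the same check produces the pairings $\phi_i$. Section \ref{ranktwo} is needed only for Theorem \ref{two}. The auxiliary statement on limit linear series from which \cite{CLT18} deduces the two theorems is neither used nor reproved.

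Several ingredients come from earlier work. Smoothing a reducible curve together with a line bundle whose Petri map is injective goes back to Sernesi \cite{Ser84}. Caporaso \cite{Cap10} studied rank one Brill-Noether theory on two rational curves meeting at many points. Farkas and Larson \cite{FL25} used an elliptic curve with rational curves attached to study the stability of kernel bundles. Condition (b) is a form of the stability criterion of Teixidor i Bigas for reducible curves \cite{Tei95}, and testing the balanced condition on one elliptic component is also her idea \cite{Tei08}.

\section{Curves with two components}\label{nodal}

We keep the notation and hypotheses of Proposition \ref{crit}. Let $X$ be the nodal curve of arithmetic genus $g$ obtained from $Y$ and $Z$ by identifying each $p_i$ with $q_i$. Put $N=\omega_Z\otimes H^*$. The residue identifies the fiber of $N(\sum q_j)$ at $q_i$ with $H_{q_i}^*$. So the $\phi_i$ glue $G$ and $N(\sum q_j)$ to a vector bundle $E_0$ on $X$, and there is an exact sequence
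\begin{equation}\label{seq}
0\to N\to E_0\to G\to0 .
\end{equation}

\begin{lm}\label{sections}
We have $H^0(E_0)=K_G$ and $H^0(\omega_X\otimes E_0^*)=K_H$, and $P_{E_0}$ is injective.
\end{lm}

\begin{proof}
By Serre duality, $H^0(N)=0$ and $H^1(N)=H^0(H)^*$. The coboundary $H^0(G)\to H^0(H)^*$ of \eqref{seq} is given by the sum of the residues, so it is $\pm\beta$. Hence $H^0(E_0)=K_G$. The bundle $\omega_X\otimes E_0^*$ results from the same construction with $G$ and $H$ interchanged and with pairings $-\phi_i$, so its space of sections is $K_H$. Finally, $P_{E_0}$ followed by evaluation at the nodes is the map in (a).
\end{proof}

The curve $X$ has a versal deformation over a smooth variety $S$, whose generic member is a generic nonsingular curve (see \cite{DM69}). Let $R=\Bbbk[[t]]$, and send local coordinates of $S$ to algebraically independent elements of $tR$. This gives a family $\mathcal X$ over $R$ with special fiber $X$, whose generic fiber lies over the generic point of $S$. The conclusions of Proposition \ref{crit} are constructible conditions, so it suffices to prove them for the geometric generic fiber $C$ of $\mathcal X$.

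\begin{lm}\label{lift}
The bundle $E_0$ extends to a vector bundle $\mathcal E$ on $\mathcal X$ in such a way that all its sections extend.
\end{lm}

\begin{proof}
Suppose that $E_0$ and a basis of its sections have been extended modulo $t^j$. The bundle extends modulo $t^{j+1}$, because $H^2$ vanishes on a curve. The obstruction to extending the sections is then an element of $\operatorname{Hom}(H^0(E_0),H^1(E_0))$. Changing the extension of the bundle by a class in $H^1(E_0\otimes E_0^*)$ changes the obstruction by the image of that class under the cup product
$$H^1(E_0\otimes E_0^*)\longrightarrow\operatorname{Hom}\bigl(H^0(E_0),H^1(E_0)\bigr).$$
This map is dual to $P_{E_0}$, hence onto, so we can make the obstruction vanish. The resulting formal bundle and sections are algebraic by Grothendieck's existence theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Let $E=\mathcal E|_C$. By the two lemmas $h^0(E)=\dim K_G$, and then $h^1(E)=\dim K_H$ because $\chi$ is constant. Thus $H^0(\mathcal E)$ and $H^0(\omega_{\mathcal X/R}\otimes\mathcal E^*)$ are free $R$-modules with reductions $K_G$ and $K_H$. If the Petri map of $\mathcal E$ had a kernel, an element of it not divisible by $t$ would reduce to a nonzero element of $\ker P_{E_0}$. So $P_E$ is injective.

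Take a subbundle of $E$ of rank $m$, with $0<m<r$. After a finite extension of $R$, it extends to a subsheaf $\mathcal F\subset\mathcal E$ with $R$-flat quotient. Its special fiber $F_0\subset E_0$ has rank $m$ on both components. Let $F$ be the image of $F_0$ in $G$. As $G$ and $N$ are semistable, \eqref{seq} gives
$$\chi(\mathcal F|_C)=\chi(F)+\chi(F_0\cap N)\le\frac mr\bigl(\chi(G)+\chi(N)\bigr)=\frac mr\,\chi(E).$$
Suppose that equality holds. Then $F$ and $F_0\cap N$ are subbundles of $G$ and $N$, of slopes $\mu(G)$ and $\mu(N)$. The annihilator $F'\subset H$ of $F_0\cap N$ has rank $r-m$ and slope $\mu(H)$. On $Z$, local sections of $F_0$ pair to zero with $F'$, since they do so away from the nodes. Taking residues gives $\phi_i(F_{p_i},F'_{q_i})=0$ for all $i$, contrary to (b). So $E$ is stable.

Finally, lift a balanced subspace $V\subset K_G$ of dimension $k$ to a direct summand $\mathcal V$ of $H^0(\mathcal E)$. For $\mathcal F$ as above, $\mathcal V\cap H^0(\mathcal F)$ is saturated in $\mathcal V$ and reduces into $V\cap H^0(F)$. Its rank is therefore at most $mk/r$, so $\mathcal V$ spans a balanced subspace of $H^0(E)$.
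\end{proof}

\section{Proof of the main result}\label{proof}

Put $a=\lceil k/r\rceil$ and $b=\max(0,\lceil\ell/r\rceil)$. Since
$$\ell=r(g-d_1+k_1-1)+(k_2-d_2),$$
conditions (*) and (***) each give $(k_1+1)b\le g-1$, while (**) gives $k=rk_1$ and $k_1b\le g-2$. In all three cases
\begin{equation}\label{num}
k\ge r,\qquad ab\le g-1,\qquad kb<r(g-1),
\end{equation}
and this is all that we shall use. Put $e=k-\ell+rb$. Then $e\ge k$, and if $b>0$ we also have $e<k+r\le r(a+1)$.

Let $Y$ be an elliptic curve. A semistable bundle on $Y$ has $h^0=0$ if its degree is negative and hence, by duality, $h^0=\deg$ if its degree is positive. In degree zero it has $h^0\le\rk$, and its twist by a generic line bundle of degree zero has no sections; both facts follow from a Jordan-H\"older filtration. From \cite{Ati57} we recall that there are infinitely many stable bundles on $Y$ of any coprime rank and degree. We also recall that the bundles of given rank and degree form an irreducible stack, since after a twist any two of them are extensions of a line bundle by a trivial bundle.

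\begin{lm}\label{elliptic}
A generic bundle $G$ of rank $r$ and degree $e$ on $Y$ is semistable and has only finitely many subbundles of slope $\mu(G)$. There is a balanced subspace $V\subset H^0(G)$ of dimension $k$, no nonzero element of which vanishes at $a$ generic points of $Y$.
\end{lm}

\begin{proof}
The first assertion holds for a direct sum of pairwise nonisomorphic stable bundles of slope $e/r$. It is an open condition, by properness of Quot schemes.

Fix $y\in Y$. The inclusions $G'\subset G$ with quotient of length one at $y$ form a $\mathbb P^{r-1}$-bundle both over the stack of all $G$ and over the stack of all $G'$. So a generic bundle contains a generic bundle of degree one less. Repeating this, we find a semistable $G'\subset G$ of rank $r$ and degree $k$.

Take $V=H^0(G')$. It has dimension $k$, and $H^0(G'(-A))=0$ for a generic effective divisor $A$ of degree $a\ge k/r$. If $F\subset G$ is a subsheaf, then $V\cap H^0(F)=H^0(F\cap G')$. Each Harder-Narasimhan quotient $M$ of $F\cap G'$ has slope at most $k/r$, so $h^0(M)\le\max(\deg M,\rk M)\le\frac kr\rk M$. Adding these inequalities shows that $V$ is balanced.
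\end{proof}

Fix such $G$ and $V$. Let $W=H^0(\mathbb P^1,\mathcal O(b-1))$, regarded as the space of polynomials of degree less than $b$ on $\mathbb A^1$. An element $\tau\in H^0(G)\otimes W$ is a polynomial with coefficients in $H^0(G)$, and has a value $\tau(p,q)\in G_p$ at each point $(p,q)\in Y\times\mathbb A^1$. Choose $g$ generic points $x_i=(p_i,q_i)$ of this surface, and let $Q$ be the cokernel of evaluation at these points:
$$V\otimes W\longrightarrow\bigoplus_{i=1}^gG_{p_i}\longrightarrow Q\longrightarrow0 .$$

\begin{lm}\label{grid}
The following statements hold.
\begin{enumerate}
\item[(i)] No nonzero element of $V\otimes W$ vanishes at $g-1$ of the points $x_i$. In particular, each $G_{p_i}$ injects into $Q$.
\item[(ii)] If $b>0$, the map $s\mapsto(s(p_i))_i$ embeds $H^0(G)/V$ in $Q$.
\item[(iii)] If $F\subset G$ is a subbundle of slope $\mu(G)$ and rank $m>0$, the image of $\bigoplus_iF_{p_i}$ in $Q$ has dimension greater than $m$.
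\end{enumerate}
\end{lm}

\begin{proof}
Injectivity of an evaluation map is an open condition on the points. We may therefore test it on any configuration, even one with repeated coordinates.

(i) Let $A\subset Y$ consist of $a$ generic points and $B\subset\mathbb A^1$ of $b$ points. Suppose that $\tau\in V\otimes W$ vanishes on the grid $A\times B$, which has $ab\le g-1$ points. For $q\in B$, the section $\tau(\cdot,q)\in V$ vanishes on $A$ and so is zero. A polynomial of degree less than $b$ with $b$ roots is zero, so $\tau=0$.

(ii) It suffices to show that evaluation at the $x_i$ is injective on the subspace $H^0(G)\otimes1+V\otimes W$. Add to the grid one point $(p,q)$ with $p\notin A$ and $q\in B$, and suppose that an element $s+\tau$ of this subspace vanishes at these $ab+1\le g$ points. The section $s+\tau(\cdot,q)$ of $G$ has $a+1>\mu(G)$ zeros, so it is zero. Hence $s\in V$, and then $s+\tau=0$ as in (i).

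(iii) Let $S_j$ be the space of $\tau\in V\otimes W$ such that $\tau(x_i)\in F_{p_i}$ for all $i\le j$. By (i), the image in question has dimension $mg-\dim S_g$, and $\dim S_{g-1}\le m(g-1)$. So we are done if $S_g\ne S_{g-1}$. If $S_g=S_{g-1}$ then, $x_g$ being generic, the elements of $S_{g-1}$ take values in $F$ everywhere. Their coefficients lie in $V\cap H^0(F)$, so $\dim S_g\le bmk/r<m(g-1)$ by \eqref{num}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a generic linear map $\pi:Q\to\Bbbk^r$. It has maximal rank on each of the finitely many subspaces of $Q$ that appear in Lemma \ref{grid}. In particular, it induces isomorphisms $\pi_i:G_{p_i}\to\Bbbk^r$. We apply Proposition \ref{crit} with $n=g$ and
$$Z=\mathbb P^1,\qquad H=\mathcal O(b-1)\otimes(\Bbbk^r)^*,\qquad\phi_i(v,\lambda)=\lambda(\pi_iv).$$
For $s\in H^0(G)$ and $w\in W$, the number $\beta(s,w\otimes\lambda)$ is the value of $\lambda\circ\pi$ on the class of $(w(q_i)s(p_i))_i$ in $Q$. Hence $V\subset K_G$.

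If $b>0$, then $H^0(G)/V$ has dimension $e-k<r$. By (ii) and the choice of $\pi$, it injects into $\Bbbk^r$, so $K_G=V$. The evaluation map on $V\otimes H^0(H)$ is a sum of $r$ copies of the one on $V\otimes W$, so (a) follows from (i). If $b=0$, then $K_H=0$ and (a) is trivial.

A subbundle $F'\subset H$ of slope $\mu(H)$ and rank $r-m$ has the form $\mathcal O(b-1)\otimes\Lambda$, with $\dim\Lambda=r-m$. For $F\subset G$ of slope $\mu(G)$ and rank $0<m<r$, the spaces $\pi_i(F_{p_i})$ span a subspace of $\Bbbk^r$ of dimension greater than $m$, by (iii). So $\Lambda$ cannot annihilate them all, and (b) holds.

We obtain a stable bundle $E$ on $C$, with injective Petri map and a balanced space of $k$ sections. Its degree is $d$, because
$$\chi(E)=\dim K_G-\dim K_H=h^0(G)-h^0(H)=e-rb=d-r(g-1).$$
This coherent system is $\alpha$-stable for every $\alpha>0$, and the moduli space is nonsingular of dimension $\rho$ there. Since $h^0(E)=k$ or $h^1(E)=0$, the functions $h^0$ and $h^1$ are constant near this point of the moduli space. So the Petri map is injective, and the bundle stable, on a whole neighborhood.
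\end{proof}

\section{The case of rank two}\label{ranktwo}

In rank two we can improve on the grid. Let $k\ge3$ be odd, and let $G$ be a stable bundle of rank two and degree $k$ on an elliptic curve $Y$. For even $\ell\ge0$, let $Z=\mathbb P^1$ and $H=\mathcal O(\ell/2-1)^{\oplus2}$. For odd $\ell\ge3$, let $Z$ be elliptic and let $H$ be stable of rank two and degree $\ell$. In both cases $h^0(G)=k$ and $h^0(H)=\ell$. Let $\nu(k,\ell)$ be the least number $\nu$ such that, for all these $G$ and $H$, no nonzero element of $H^0(G)\otimes H^0(H)$ vanishes at $\nu$ generic points of $Y\times Z$.

\begin{lm}\label{interp}
We have $\nu(k,\ell)\le\lceil k\ell/4\rceil$.
\end{lm}

\begin{proof}
For an effective divisor $A$ of degree $(k-1)/2$ on $Y$, the space $H^0(G(-A))$ is spanned by one section $s_A$. By stability, $s_A$ embeds $\mathcal O(A)$ as a subbundle of $G$. Therefore
\begin{equation}\label{indep}
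A\not\sim B\ \Longrightarrow\ s_A \text{ and } s_B\text{ are independent at a generic point of }Y.
\end{equation}

We first show that
\begin{equation}\label{steps}
\nu(k,\ell+2)\le\nu(k,\ell)+\tfrac{k+1}2,\qquad\nu(k,\ell+4)\le\nu(k,\ell)+k .
\end{equation}
Fix $q\in Z$. An element that vanishes at $(k+1)/2$ points of $Y\times\{q\}$ lies in $H^0(G)\otimes H^0(H(-q))$. This gives the first inequality.

For the second, let $p_1,\dots,p_k$ be the points of two generic divisors $A,B$ of degree $(k-1)/2$, together with one more generic point. Put $c_i=0$ on $A$ and $c_i=1$ on $B$, and give the last point a scalar $c_k\ne0,1$. Then
\begin{equation}\label{pencil}
H^0(G)^{\oplus2}\to\bigoplus_iG_{p_i},\qquad(s,s')\mapsto\bigl((s+c_is')(p_i)\bigr)_i
\end{equation}
is injective. Indeed, for an element of the kernel, $s$ and $s+s'$ are multiples of $s_A$ and $s_B$, and by \eqref{indep} the last point forces both to be zero.

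Now let $z$ be a formal coordinate at $q$, and consider the $\Bbbk[[t]]$-valued points $(p_i,z=c_it)$. Suppose that $\tau\in(H^0(G)\otimes H^0(H))[[t]]$ vanishes at them. Trivialize $H$ near $q$ and expand $\tau=\tau_0+\tau_1z+\cdots$. Then $(\tau_0+c_it\tau_1)(p_i)\equiv0$ modulo $t^2$, and \eqref{pencil} gives $\tau_0\equiv t\tau_1\equiv0$ modulo $t^2$. Hence $\tau|_{t=0}\in H^0(G)\otimes H^0(H(-2q))$. If $h^0(H)=\ell+4$ and $\tau$ also vanishes at $\nu(k,\ell)$ fixed generic points, it follows that $t$ divides $\tau$. The same then applies to $\tau/t$, so $\tau=0$. This proves \eqref{steps}.

Since $\nu(k,0)=0$, the lemma follows for even $\ell$. For odd $\ell$ the function $\nu$ is symmetric, so \eqref{steps} reduces us to $k,\ell\in\{3,5\}$. It also gives $\nu(5,5)\le\nu(3,5)+3$. It remains to prove that $\nu(3,3)\le3$ and $\nu(3,5)\le4$.

Let $k=3$ and take generic points $(p_i,q_i)$. By \eqref{indep}, at each of $p_1,p_2,p_3$ one of the sections $s_{p_1},s_{p_2},s_{p_3}$ vanishes and the other two are independent. So these sections form a basis of $H^0(G)$. Moreover, if $\tau=\sum_js_{p_j}\otimes u_j$ vanishes at the first three points, then $u_j$ vanishes on $q_1+q_2+q_3-q_j$. For $\ell=3$ this forces $\tau=0$. For $\ell=5$ it determines each $u_j$ up to a scalar, say $u_j=\gamma_jw_j$ with $w_j\neq 0$. By \eqref{indep} for $G$ and for $H$, the three vectors $s_{p_j}(p_4)$ are pairwise independent, and so are the three vectors $w_j(q_4)$. The tensors $s_{p_j}(p_4)\otimes w_j(q_4)$ are then linearly independent, so vanishing at the fourth point forces $\tau=0$.
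\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We need a stable bundle of rank two with $h^0=k$, $h^1=\ell$ and injective Petri map. Note that $d\equiv k-\ell$ modulo $2$. If $k=2a$ and $\ell=2b$, then $\rho\ge5$ says that $ab\le g-2$. So \eqref{num} holds and Section \ref{proof} provides the bundle.

Otherwise we may assume, by Serre duality, that $k$ is odd. Take $G$ and $H$ as above, and $n$ generic points $(p_i,q_i)$, where $n=g$ if $\ell$ is even and $n=g-1$ if $\ell$ is odd. In both cases $g=g(Y)+g(Z)+n-1$, and the hypothesis on $\rho$ says exactly that $k\ell\le4(n-1)$. By Lemma \ref{interp}, the evaluation map
$$H^0(G)\otimes H^0(H)\longrightarrow\bigoplus_{i=1}^nG_{p_i}\otimes H_{q_i}$$
is injective, and each summand injects into its cokernel. A generic linear form on the cokernel therefore restricts to a perfect pairing $\phi_i$ on each summand. For these pairings $\beta=0$, so $\dim K_G=k$, $\dim K_H=\ell$ and (a) holds. Condition (b) holds because $G$ is stable. Proposition \ref{crit} now gives the required bundle.
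\end{proof}

\end{document}
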